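# Master symmetries and linearisation of multi-component non-linear systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all homogeneous polynomial evolution systems of odd order, with non-resonant diagonal linear part, that have a local master symmetry. The number of components and their positive weights are arbitrary. Each such system is a quotient of a linear system by a finite-dimensional Lie algebra, and we give closed formulas for it and for an infinite algebra of its master symmetries. The non-triangular systems form two families in the Burgers weight and one in the Ibragimov–Shabat weight. With three or more components, some of their master symmetries cannot be obtained from Wang's $\mathscr O$-scheme. We also linearise four known two-component Burgers type systems.

**Keywords:** master symmetry, linearisation, classification, Burgers type system

## 1. Introduction

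The Burgers equation is a basic model of non-linear transport. Its integrability can be seen in two ways: the Cole–Hopf substitution makes it linear, and a master symmetry in the sense of [2] generates its hierarchy. For systems, a master symmetry is often found without any accompanying method of solution.

Wang's $\mathscr O$-scheme [12] produces a candidate master symmetry from an action of $\mathfrak{sl}(2,\mathbb C)$; see also [1]. Serwa [6] verified this candidate by computer for five two-component systems of third order. Three are due to Talati and Turhan [10], who had found master symmetries for them and expected them to be disguised linear systems. The other two are the systems $(M_1)$ and $(M_2)$ of Mikhailov, Novikov and Wang [3]. That work classifies two-component integrable hierarchies starting at orders 3 and 5. It linearises $(M_2)$ and describes $(M_1)$ through its master symmetry. For arbitrarily many components there are classifications assuming a scalar leading matrix or rotational invariance [7, 8, 11].

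We show that, away from resonances, a local master symmetry forces linearisability, and we find all systems that have one. We also linearise $(M_1)$ and the three systems from [10], which to our knowledge has not been done before. Quotients of evolution equations by symmetry groups are treated by Svinolupov and Sokolov [9]. Our converse uses multi-wave series [4] and their resonant denominators, as in [13] and in the symbolic method [5]. The new step is to use the master symmetry to determine all residues of these series.

**Notation.** Let $u=(u^1,\dots,u^N)$, let $D$ be the total $x$-derivative, and put $u_n=D^nu$. Vectors are multiplied componentwise. The bracket is $[P,Q]=Q_*(P)-P_*(Q)$, where $*$ denotes the Fréchet derivative. Give $u^i_n$ the weight $\alpha_i+n$, with $\alpha_i>0$. We study systems
$$u_t=K=\Lambda u_d+(\text{terms of degree}\ge2),\qquad \Lambda=\operatorname{diag}(\lambda_1,\dots,\lambda_N),\tag{1}$$
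where $d\ge3$ is odd and $K^i$ is a differential polynomial over $\mathbb C$ of weight $\alpha_i+d$.

**Definition 1.** A *local master symmetry* of (1) is $\tau=xK+r$, with $r$ a differential polynomial, such that $[[\tau,K],K]=0$.

Taking a homogeneous component, we may assume that $r^i$ has weight $\alpha_i+d-1$. The candidate of the $\mathscr O$-scheme has the form $xK+r$.

Two systems are *equivalent* if they are related by $u\mapsto u-F[u]$, where $F^i$ is a differential polynomial of weight $\alpha_i$ without linear terms. This map is invertible, because $F^i$ involves only components of smaller weight. It preserves the form (1) and Definition 1.

**Definition 2.** System (1) is *non-resonant* if the $\lambda_i$ are distinct and non-zero and, for all $i,j,k$ with $\alpha_i-\alpha_j-\alpha_k\in\mathbb Z$, the equations
$$\lambda_j\xi^{d-1}=\lambda_k\eta^{d-1}=\lambda_i(\xi+\eta)^{d-1}$$
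imply $\xi=\eta=0$.

For $d\not\equiv1\pmod 6$, a generic $\Lambda$ is non-resonant for all weights. For $d=3$ and $N=2$ it suffices that $\lambda_1\lambda_2\neq0$ and $\lambda_2/\lambda_1\ne1,4,\frac14$.

**Definition 3.** *Admissible data* consist of integers $m_1,\dots,m_N\ge0$ and $N\times N$ matrices $A,B,C$ such that

- $a_{ij}=0$ unless $\alpha_j=1$;
- $b_{ij}=0$ unless $\alpha_i=2\alpha_j+2m_j-1$;
- $c_{ij}=0$ unless $\alpha_j=\frac12$ and $m_j=0$;

and such that, with $\varepsilon_j=\delta_{m_j,0}$ and no summation over repeated indices,
$$\begin{aligned}
&\text{(a)}\ \ a_{ij}a_{jk}=a_{ik}a_{kj}, &&\text{(b)}\ \ c_{ij}c_{jk}=c_{ik}c_{kj},\\
&\text{(c)}\ \ a_{ij}c_{jk}=2c_{ik}a_{kj}, &&\text{(d)}\ \ 2\varepsilon_jb_{ij}b_{jk}=(2a_{kj}-a_{ij})b_{ik},\\
&\text{(e)}\ \ (2c_{kj}-c_{ij})b_{ik}=0, &&\text{(f)}\ \ c_{ij}b_{jk}=0,\qquad \text{(g)}\ \ AB=0 .
\end{aligned}\tag{2}$$

Since the weights are positive, the $j$-th columns of $B$ and $C$ cannot both be non-zero. Given admissible data, define
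$$\psi_0=u,\qquad \psi_{n+1}=D\psi_n+(Au+Cq)\psi_n+\delta_{n0}Bq,\qquad q^j=(\psi^j_{m_j})^2 .\tag{3}$$
By induction on the weight, $\psi^i_n$ is a well-defined homogeneous polynomial with linear part $u^i_n$.

Call $L=\operatorname{diag}(L_j)$, with $L_j\in\mathbb C[x][D]$, an *admissible operator* if
$$L_j=DL_j',\qquad L_j'(1)=0,\qquad D^{m_j}L_j=L_j''D^{m_j}\ \text{ with } L_j''\text{ skew-adjoint}.$$
These operators form a Lie algebra. For a vector function $p$, put $F_L^j=L_j'p^j$. Let $Q_L^j$ be the quadratic form in $p^j_{m_j},p^j_{m_j+1},\dots$ with $DQ^j_L=2p^j_{m_j}L_j''p^j_{m_j}$. Set
$$K_L=\big(Lp-p\,(AF_L+CQ_L)-BQ_L\big)\Big|_{p_n=\psi_n}.\tag{4}$$
For $n\ge1$, let $K_{j,n}$ and $\tau_{j,n}$ be the fields (4) for which the only non-zero entry of $L$ is, respectively,
$$L_j=D^{2n+1},\qquad L_j=xD^{2n+1}+(n+\tfrac12-m_j)D^{2n}.$$

**Theorem 1.** *Take admissible data and any diagonal $\Lambda$, and let $K=K_{\Lambda D^d}$. Locally, the solutions of $u_t=K$ are exactly the images of the solutions of*
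$$p_t=\Lambda p_d,\qquad (P_j)_x=p^j,\quad (R_j)_x=(p^j_{m_j})^2,\qquad P_t=F_{\Lambda D^d},\quad R_t=Q_{\Lambda D^d}\tag{5}$$
*under an analytic substitution $u=\Psi_0(p,P,R)$. Moreover, $[K_L,K_M]=K_{ML-LM}$ for all admissible $L,M$. In particular,*
$$[K_{j,n},K_{k,l}]=0,\quad [\tau_{j,n},K_{k,l}]=\delta_{jk}(2l+1)K_{j,n+l},\quad [\tau_{j,n},\tau_{k,l}]=2\delta_{jk}(l-n)\tau_{j,n+l}.$$
*The field $\sum_j\lambda_j\tau_{j,(d-1)/2}$ is a local master symmetry, and each $\exp(-t\operatorname{ad}_K)K_L$ is a symmetry polynomial in $t$.*

The converse is our main result.

**Theorem 2.** *A non-resonant system (1) has a local master symmetry if and only if it is equivalent to $u_t=K_{\Lambda D^d}$ for some admissible data.*

A system is *non-triangular* if no proper non-empty subset of its components forms a closed subsystem.

**Theorem 3.** *Let (1) be non-resonant and non-triangular, with $N\ge2$, and let its weights all equal $\frac12$ or all equal $1$. It has a local master symmetry if and only if, after rescaling the components, it comes from $p_t=\Lambda p_d$ by one of the following substitutions.*

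1. *Weight $\frac12$: $u=p/\sqrt\phi$, where $\phi_x=2\sum_j(p^j)^2$.*
2. *Weight $1$: for a non-empty index set $I$ and constants with $\sum_{i\in I}b_{ik}=0$,*
$$u^i=\frac{p^i-\sum_{k\notin I}b_{ik}R_k}{\phi}\ \ (i\in I),\qquad u^k=\frac{p^k}{\sqrt\phi}\ \ (k\notin I),\qquad \phi_x=\sum_{i\in I}p^i,\quad (R_k)_x=(p^k)^2 .$$
3. *Weight $1$: for a non-degenerate diagonal bilinear form and a vector $g\neq0$ with $\langle g,g\rangle=0$,*
$$u=\frac p\phi-\frac{R}{\phi^2}\,g,\qquad \phi_x=2\langle g,p\rangle,\quad R_x=\langle p,p\rangle .$$

**Example 1.** For $d=3$ and all $m_j=0$, formula (4) gives
$$\begin{aligned}
K&=\Lambda\psi_3-u\,(A\Lambda\psi_2+CQ)-BQ,\qquad Q=\Lambda(2u\psi_2-\psi_1\psi_1),\\
\tau&=xK+\tfrac32\Lambda\psi_2-u\,\big(\tfrac12A\Lambda\psi_1+C\Lambda(u\psi_1)\big)-B\Lambda(u\psi_1).
\end{aligned}\tag{6}$$
Let $N=1$ and $\Lambda=1$. Then (2d) and (2g) force $B=0$. The choice $A=1$ gives the third-order Burgers equation, with right side $B_3[u]=D(u_2+3uu_1+u^3)$. The choice $C=1$ gives the Ibragimov–Shabat equation $u_t=u_3+3u^2u_2+9uu_1^2+3u^4u_1$.

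## 2. Construction of multi-component systems

This section proves Theorem 1.

**The Lie algebra.** Take $x,P_j,R_j,p^j_n$ as coordinates, and extend $D$ to $P,R$ by (5). For admissible $L$, define a derivation by
$$D_Lx=0,\qquad D_Lp_n=D^nLp,\qquad D_LP=F_L,\qquad D_LR=Q_L .$$
It commutes with $D$. We have $[D_L,D_M]=D_{ML-LM}$. This is clear on the $p_n$, and it follows on $P,R$ because $D$ is injective on forms of positive degree in the $p_n$.

Introduce the scalings and shifts
$$S_j=P_j\partial_{P_j}+2R_j\partial_{R_j}+\sum_np^j_n\partial_{p^j_n},\qquad H_j=\partial_{p^j}+x\partial_{P_j}+2\varepsilon_jP_j\partial_{R_j}.$$
These fields, and $\partial_{P_j},\partial_{R_j}$, commute with $D$ and with every $D_L$. For $H_j$ this uses $L_j'(1)=0$ and $\partial Q^j_L/\partial p^j=2\varepsilon_jF^j_L$. The last identity holds because its two sides have the same $D$-derivative. Put
$$X_j=\partial_{P_j}+\sum_ia_{ij}S_i,\qquad Y_j=\partial_{R_j}+\sum_i(c_{ij}S_i+b_{ij}H_i).$$
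The non-zero brackets among the constituents are
$$[\partial_{P_j},S_j]=\partial_{P_j},\quad[\partial_{R_j},S_j]=2\partial_{R_j},\quad[H_j,S_j]=H_j,\quad[\partial_{P_j},H_j]=2\varepsilon_j\partial_{R_j}.$$
Hence (2a)–(2f) give
$$\begin{gathered}
[X_j,X_k]=a_{jk}X_j-a_{kj}X_k,\qquad [Y_j,Y_k]=2c_{jk}Y_j-2c_{kj}Y_k,\\
[X_j,Y_k]=c_{jk}X_j+2\varepsilon_jb_{jk}Y_j-2a_{kj}Y_k .
\end{gathered}$$

**The invariants.** These $2N$ fields act on each finite jet space and are transversal to $\Sigma=\{P=R=0\}$. By the Frobenius theorem, $p_n|_\Sigma$ extends uniquely to an analytic invariant $\Psi_n$ near $\Sigma$. By (2g), the field $Y_k-x\sum_ib_{ik}X_i$ does not contain $x$. So $\Psi_n$ is independent of $x$, and on $\Sigma$
$$\partial_{P_j}\Psi^i_n=-a_{ij}p^i_n,\qquad \partial_{R_j}\Psi^i_n=-c_{ij}p^i_n-\delta_{n0}b_{ij}.\tag{7}$$

The functions $D\Psi_n$ and $D_L\Psi_n$ are invariant, so they are determined by their values on $\Sigma$. Put $u=\Psi_0$. Then (7) shows that the $\Psi_n$ satisfy (3) and that $D_Lu=K_L$. Thus $D_L$ acts on the independent functions $u_n=D^nu$ as the evolutionary field $K_L$. This proves the bracket formula and shows that solutions of (5) map to solutions of $u_t=K$.

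Conversely, use $x,P,R,\Psi_n$ as coordinates and let $u$ be a solution. Equations (5) prescribe the $x$- and $t$-derivatives of $P,R$. They are compatible because $[D,D_{\Lambda D^d}]=0$. Solving them with $P=R=0$ at one point lifts $u$ locally to a solution of (5).

**Master and time-dependent symmetries.** The stated relations follow by commuting the operators. The field $\tau=\sum_j\lambda_j\tau_{j,(d-1)/2}$ satisfies $\partial\tau/\partial x=K$ and $[[\tau,K],K]=0$. Commutation with $\Lambda D^d$ lowers the degree of $L$ in $x$, so the series $\exp(-t\operatorname{ad}_K)K_L$ terminates. ∎

## 3. Classification of multi-component systems

This section proves Theorem 2. Sufficiency follows from Theorem 1. Let (1) be non-resonant, with local master symmetry $\tau=xK+r$.

An off-diagonal linear term of $r$ appears in $[[\tau,K],K]$ multiplied by $(\lambda_i-\lambda_j)^2D^{2d}$, so it vanishes. Write the linear part of $r^i$ as $\gamma_iu^i_{d-1}$, and define $m_i\in\mathbb C$ by
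$$\gamma_i=\lambda_i(d/2-m_i).$$
The symmetry $K'=[\tau,K]$ is independent of $x$ and has linear part $d\Lambda^2u_{2d-1}$.

**Multi-wave solutions.** Fix indices $j_1,\dots,j_n$ and indeterminates $\xi_1,\dots,\xi_n$. Let the *waves* $E_a$ be commuting symbols with $E_a^2=0$, differentiated like $\exp(\xi_ax+\lambda_{j_a}\xi_a^dt)$. With $e_j$ the standard basis, we seek a solution
$$U=\sum_aE_ae_{j_a}+(\text{products of two or more waves})$$
with coefficients rational in the $\xi_a$. Write $T=T^i_{j_1\dots j_n}(\xi_1,\dots,\xi_n)$ for the coefficient of $E_1\cdots E_n$ in $U^i$. Put $\sigma=\sum_a\xi_a$ and
$$\begin{gathered}
G_k=\sum_a\lambda_{j_a}^k\xi_a^{k(d-1)+1}-\lambda_i^k\sigma^{k(d-1)+1},\\
V=\sum_a\lambda_{j_a}\xi_a^d\partial_{\xi_a},\qquad \mathcal L=V+\sum_a\gamma_{j_a}\xi_a^{d-1}-\gamma_i\sigma^{d-1}.
\end{gathered}$$
Let $\langle F\rangle$ be the coefficient of $E_1\cdots E_n$ in the non-linear part of $F^i$, evaluated on $U$. It is a polynomial in the $\xi_a$ and in coefficients with fewer waves.

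For $n\geq2$, equation (1) reads $G_1T=\langle K\rangle$, with $G_1\ne0$. So $U$ exists and is unique, and these solutions in turn determine $K$. Each $T$ is symmetric under permutations of the waves and homogeneous of degree $\alpha_i-\sum_a\alpha_{j_a}$.

**Lemma 1.** *Let $Z$ solve the linearisation of (1) at $U$, with coefficients polynomial in $x,t$ over a field containing the $\xi_a$. Suppose that its wave-free term vanishes and that, for each $a$, the coefficient of $E_a$ in $Z^{j_a}$ vanishes. Then $Z=0$.*

*Proof.* Take a non-zero coefficient with the fewest waves. By the linearised equation, its part of top degree in $x,t$ is annihilated by $G_1$. But $G_1\neq0$ outside the cases covered by the hypotheses. ∎

**Lemma 2.** *For $n\ge2$,*
$$G_1T=\langle K\rangle,\qquad dG_2T=\langle K'\rangle,\qquad \mathcal LT=\langle r\rangle .\tag{8}$$

*Proof.* The derivation
$$\delta=V+\sum_a\big(x\lambda_{j_a}\xi_a^d+\gamma_{j_a}\xi_a^{d-1}+d\,t\,\lambda_{j_a}^2\xi_a^{2d-1}\big)E_a\partial_{E_a}$$
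commutes with $D$ and $D_t$, so $\delta U$ solves the linearised equation. So does the symmetry $\tau+tK'$ evaluated on $U$. They coincide by Lemma 1. Now compare the coefficients of $t$ and the values at $x=t=0$. ∎

**Lemma 3.** *All poles of $T$ lie on hyperplanes $\xi_a=0$, or $\xi_a+\xi_b=0$ with $j_a=j_b$. For $n=2$, a pole on $\xi_1=0$ requires $j_2=i$.*

*Proof.* By induction, it suffices to consider an irreducible polar hypersurface $\Pi$ along which the coefficients with fewer waves are regular. By (8), $G_1$ vanishes on $\Pi$. Also $V$ is tangent to $\Pi$, since otherwise $\mathcal L$ would raise the order of the pole. The identity
$$VG_k=(k(d-1)+1)\big(G_{k+1}-\lambda_i^k\sigma^{k(d-1)}G_1\big)$$
then shows that every $G_k$ vanishes on $\Pi$.

Put $\xi_0=-\sigma$, $j_0=i$ and $y_a=\lambda_{j_a}\xi_a^{d-1}$, so that $G_k=\sum_{a=0}^ny_a^k\xi_a$. At a generic point of $\Pi$, group the indices with $y_a\ne0$ according to the value of $y_a$. By the Vandermonde determinant, the $\xi_a$ in each group sum to zero. So each group has at least two members. Within a group, the ratios $\xi_a/\xi_b$ take finitely many values. Therefore
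$$n-1=\dim\Pi\le\text{number of groups}\le(n+1)/2 .$$

For $n=3$ there are two groups of two. For $n=2$, non-resonance excludes a group of three, so there is one group of two and the remaining $\xi_a$ is zero. In a group of two, $\xi_a=-\xi_b$ and $y_a=y_b$, whence $j_a=j_b$. ∎

**Quadratic terms.** For $n=2$, the polynomial $G_1$ has simple zeros on the lines allowed by Lemma 3, so the poles are simple. Moreover, $\mathcal LT$ is a polynomial.

Let $f(\eta)$ be the residue of $T^i_{ji}(\xi,\eta)$ on $\xi=0$. The residue of $\mathcal LT$ is $\lambda_i\eta^df'$. So $f$ is a constant $-a_{ij}$, and by homogeneity it vanishes unless $\alpha_j=1$.

Next let $f(\xi)$ be the residue of $T^i_{jj}(\xi,s-\xi)$ on $s=0$. Since $Vs=d\lambda_j\xi^{d-1}s+O(s^2)$, we obtain $\xi f'=2m_jf$. By symmetry, $f$ is even. It is also a polynomial: if $T$ has no other pole then $sT$ is a polynomial, and otherwise $i=j$, $\alpha_j=1$ and $f$ has degree zero.

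Thus, up to a polynomial,
$$T^i_{jk}(\xi,\eta)=-\frac{\delta_{ik}a_{ij}}{\xi}-\frac{\delta_{ij}a_{ik}}{\eta}-\frac{2\delta_{jk}b_{ij}(\xi\eta)^{m_j}}{\xi+\eta},\tag{9}$$
where $b_{ij}=0$ unless $m_j\in\mathbb Z_{\ge0}$ and $\alpha_i=2\alpha_j+2m_j-1$.

An equivalence with $F$ of degree $n$ leaves the coefficients with fewer than $n$ waves unchanged. It can subtract from the $n$-wave coefficients any symmetric family of polynomials of the correct degrees. We may therefore assume that (9) holds exactly.

**Residues on $\xi_1=0$.** Let $j_1=j$ and write $U=U'+E_1Z$. Each Laurent coefficient in $\xi_1$ of $e^{\xi_1x+\lambda_j\xi_1^dt}Z$ solves the linearised equation at $U'$. So does each $E_a\partial_{E_a}U'$. Apply Lemma 1 and (9) to the leading polar coefficient. The pole is at most simple, and
$$\operatorname*{Res}_{\xi_1=0}T^i_{jJ}=-\Big(\sum_{l\in J}a_{lj}\Big)T^i_J .\tag{10}$$
Here $J$ lists the indices of the other waves, with multiplicity.

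Let $\mathrm{FP}$ denote the constant Laurent coefficient in the first variable. The same expansion shows that $\mathrm{FP}\,Z+x\operatorname{Res}Z$ solves the linearised equation. Its wave-free term is $e_j$.

**Residues on $\xi_1+\xi_2=0$.** Let $j_1=j_2=k$, $\xi_1=\xi$ and $\xi_2=s-\xi$. Put
$$\beta_l=\operatorname*{Res}_{s=0}T^l_{kk}=-2b_{lk}(-\xi^2)^{m_k},\qquad y=\lambda_k\xi^{d-1},\qquad z=\lambda_i\eta^{d-1}.$$
First take $T=T^i_{kki}(\xi,s-\xi,\eta)$. For $F=K,K',r$, the function $\langle F\rangle$ has at most a simple pole on $s=0$. Its residue is $\sum_l\beta_lF^i_{li}(0,\eta)$, where $F^i_{li}$ is the two-wave value of $\langle F\rangle$. From (8) and (9), at the point $(0,\eta)$,
$$\begin{gathered}
K^i_{li}=d\,z\,a_{il},\qquad K'^{\,i}_{li}=d(2d-1)z^2a_{il},\\
r^i_{li}=\big((d-1)\gamma_ia_{il}+\delta_{il}\lambda_i(a_{ii}+2b_{ii})\big)\eta^{d-2}.
\end{gathered}\tag{11}$$
We used that $b_{ii}\ne0$ forces $m_i=0$.

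Modulo $s^2$ we have $G_1=d\,s(y-z)$ and $G_2=(2d-1)s(y^2-z^2)$. So $\ell=\lim_{s\to0}s^2T$ exists, and
$$\ell(y-z)=z(A\beta)_i,\qquad \ell(y^2-z^2)=z^2(A\beta)_i .$$
These equations force $A\beta=0$ and $\ell=0$. This proves (2g), and shows that the pole of $T^i_{kki}$ is at most simple. Define
$$\rho_{ik}(\eta,\xi)=\operatorname*{Res}_{s=0}T^i_{kki}-\sum_l\beta_l\,\mathrm{FP}\,T^i_{li}=\operatorname*{Res}_{s=0}T^i_{kki}+\frac{\beta_i(a_{ii}+2b_{ii})}{\eta}.$$

For general $n$, the part of $U$ divisible by $E_1E_2$ satisfies a linearised equation with a source that is regular on $s=0$. The $x$- and $t$-derivatives of $E_1E_2$ vanish on $s=0$. Hence its leading polar coefficient solves the linearised equation at the solution formed by the other waves. So does $\sum_l\beta_l\,\mathrm{FP}\,Z^{(l)}$, where $Z^{(l)}$ is the series $Z$ above with $j=l$. Indeed, the terms $x\operatorname{Res}Z^{(l)}$ cancel because $A\beta=0$. By Lemma 1, the pole is at most simple, and
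$$\operatorname*{Res}_{s=0}T^i_{kkJ}=\Big(\sum_{a\ge3}\rho_{j_ak}(\xi_a,\xi)\Big)T^i_J+\sum_l\beta_l\,\mathrm{FP}\,T^i_{lJ}.\tag{12}$$

Suppose that two polar hyperplanes involve disjoint sets of waves. By Lemma 3, no third polar hyperplane contains their intersection, except in the case $\xi_a=\xi_b=0$ with $j_a=j_b$. Apart from that case, residues and constant terms along the two hyperplanes may be taken in either order.

**Lemma 4.** *The function $\rho_{ik}$ is a constant $-2c_{ik}$. It vanishes unless $\alpha_k=\frac12$ and $m_k=0$.*

*Proof.* Take the residue of $\mathcal LT^i_{kki}=\langle r\rangle$, and use (11) and $A\beta=0$. This gives
$$\big(y(\xi\partial_\xi-2m_k)+z\eta\partial_\eta\big)\rho_{ik}=0 .$$
Since $\rho_{ik}$ is homogeneous of degree $1-2\alpha_k$, it follows that
$$\rho_{ik}=\kappa\,\xi^{1-2\alpha_k}(1-y/z)^\nu,\qquad (d-1)\nu=2m_k+2\alpha_k-1 .$$
Suppose that the constant $\kappa$ is non-zero. The function is rational and even in $\xi$, so $\nu$ is an integer and $2\alpha_k$ is odd. Thus $\alpha_k\neq1$, and by (10) there are no poles on $\xi_1=0$ or $\xi_2=0$. So $\rho_{ik}$ is regular at $\xi=0$, which forces $\alpha_k=\frac12$. Its pole at $\eta=0$ is at most simple, so $\nu\le0$. Then $m_k\le0$, and therefore $\beta=0$.

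If $\nu<0$, the residue has a pole on $y=z$. By Lemma 3 this requires $i=k$. Write $\rho=\rho_{kk}$, and apply (12) in both orders to $T^k_{kkkkk}(\xi,s-\xi,\xi',s'-\xi',\eta)$. We obtain
$$\rho(\xi',\xi)\,\rho(\eta,\xi')=\rho(\xi,\xi')\,\rho(\eta,\xi).$$
Only the left side has a pole on $\eta=\xi'$, a contradiction. Hence $\nu=m_k=0$. ∎

**The algebraic conditions.** We now take two residues in both orders, using (9), (10) and (12). In the table, a single index $j$ or $k$ calls for the residue (10), and a doubled index calls for (12). A final lower index $i$ is an additional wave with generic $\xi$.

Each identity is trivial unless its columns of $B$ or $C$ belonging to the doubled indices are non-zero. We assume that they are, so only one term of (12) occurs for each doubled index.

| Coefficient | $j$ first | $k$ first | Result |
|---|---|---|---|
| $T^i_{jki}$, $j\ne k$ | $(a_{kj}+a_{ij})a_{ik}$ | $(a_{jk}+a_{ik})a_{ij}$ | (2a) |
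| $T^i_{jjkki}$ | $4(2c_{kj}+c_{ij})c_{ik}$ | $4(2c_{jk}+c_{ik})c_{ij}$ | (2b) |
| $T^i_{jkki}$ | $2(2a_{kj}+a_{ij})c_{ik}$ | $2(c_{jk}+c_{ik})a_{ij}$ | (2c) |
| $T^i_{jkk}$ | $-2a_{kj}\beta_i$ | $-a_{ij}\beta_i-2\varepsilon_jb_{ij}\beta_j$ | (2d) |
| $T^i_{jjkk}$ | $-4c_{kj}\beta_i$ | $-2c_{ij}\beta_i$ | (2e) |
| $T^i_{jkki}$ | $0$ | $-2c_{ij}\beta_j$ | (2f) |

The last row is computed under the supposition $c_{ij}b_{jk}\ne0$, which it contradicts. Under that supposition, $j$ and every $l$ with $\beta_l\ne0$ have weight $\frac12$. Near a generic point of $\zeta=\xi_1=0$, the function $T^i_{lji}(\zeta,\xi_1,\eta)$ is then $-2\delta_{lj}c_{ij}/(\zeta+\xi_1)$ plus a regular function. This gives the stated entry.

Reset $m_k=0$ whenever the $k$-th columns of $B$ and $C$ both vanish. We have obtained admissible data.

**Uniqueness.** Let $\widetilde K=K_{\Lambda D^d}$ be built from these data. By Theorem 1, the preceding analysis applies to it. We check that it returns the same matrices.

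The multi-wave solution of $\widetilde K$ is the Taylor series of $\Psi_0$, evaluated at $p=\sum_aE_ae_{j_a}$ with $P,R$ obtained by termwise integration. The function $\Psi_0$ vanishes on $\{p=R=0\}$, which is an orbit of the $X_j$ near the origin. So by (7) its two-wave part is $-p\,(AP)-BR$, which is (9). If the $k$-th column of $B$ is zero, then $\partial_{R_k}\Psi^i_0=-\sum_lc_{lk}S_l\Psi_0^i$ has one-wave part $-c_{ik}p^i$, so $\widetilde\rho_{ik}=-2c_{ik}$. Otherwise both sides of this equality vanish by Lemma 4.

Suppose that $K$ and $\widetilde K$ have the same coefficients with fewer than $n$ waves, where $n\ge3$. By Lemma 3, (10) and (12), their $n$-wave coefficients have at most simple poles, with equal residues. The differences are therefore polynomials, and an equivalence of degree $n$ removes them without changing $A,B,C$. For $n>\max\alpha_i/\min\alpha_i$ the differences have negative degree, so they already vanish. After finitely many equivalences all coefficients agree, and $K=\widetilde K$. ∎

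## 4. Systems of Burgers and Ibragimov–Shabat type

This section proves Theorem 3. With equal weights, the only equivalence is the identity. Draw an edge $i\to j$ when $a_{ij}$, $b_{ij}$ or $c_{ij}$ is non-zero. By (3) and (4), the graph of a non-triangular system is strongly connected.

**Blocks.** Setting $j=i$ in (2a) shows that $a_{ik}\ne0$ implies $a_{ki}=a_{ii}$. If $a_{ij}a_{jk}\ne0$, then $a_{kj}\neq0$ by (2a), and so $a_{jj}\ne0$. Thus an index with $a_{jj}=0$ has a zero row or a zero column in $A$.

Now let $a_{jj}a_{jk}\ne0$. Whenever $a_{jl}\ne0$, the relations $a_{kj}a_{jl}=a_{kl}a_{lj}$ and $a_{kj}=a_{lj}=a_{jj}$ give $a_{kl}=a_{jl}$. Exchanging $j$ and $k$, we see that these two rows coincide. So the indices with $a_{jj}\ne0$ split into *blocks*. The rows in a block are equal, and their support is that block.

**Weight $\frac12$.** Here $A=B=0$, and by (2b) the block description applies to $C$. Strong connectivity leaves one block containing all indices. Rescale so that all $c_{ij}=1$. The invariant is $\Psi_0=p\,(1+2\sum_jR_j)^{-1/2}$, which is case 1.

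**Weight 1.** Here $C=0$ and all $m_j=0$. Call $j$ *outer* if its column in $A$ is zero. Its column in $B$ is then non-zero, and (2d) gives $b_{ij}b_{jk}=0$. So its row in $B$ is zero, and its row in $A$ is non-zero.

Setting $j=k$ in (2d) gives $b_{kk}\in\{0,a_{kk}/2\}$, and $a_{ik}=2a_{kk}-2b_{kk}$ whenever $b_{ik}\ne0$. Suppose that $k$ lies in a block and $b_{ik}\ne0$. Then $a_{ik}\ne0$ and $i$ is not outer, so $i$ lies in the same block.

We claim that $A$ has no zero row. Suppose row $j$ is zero, and choose $k$ with $b_{jk}\neq0$. Then $k$ is not in a block. If $k$ is outer, choose $l$ with $a_{kl}\ne0$. By (2d), $b_{jl}b_{lk}=a_{kl}b_{jk}\ne0$, and we replace $k$ by $l$, which is not outer. So we may assume that row $k$ of $A$ is zero too. Then $b_{kk}=0$, and $b_{kl}\ne0$ for some $l$. Condition (2d) for $(k,k,l)$ gives $a_{lk}=0$. For $(j,k,l)$ it then gives $b_{jk}b_{kl}=0$, a contradiction.

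Hence every index is outer or lies in a block, and there is a block $I$. Let $b_{ik}\ne0$, with $i\in I$ and $k$ outer. Then (2d) gives $a_{kj}=0$ for all $j$ in other blocks. So no path leads from $I$ to another block, and $I$ is the only block.

By (2a), $a_{kj}=\theta_ka_j$, where $\theta_k=1$ on $I$ and $a_j\neq0$ exactly on $I$. Condition (2d) becomes
$$2b_{ij}b_{jk}=(2\theta_k-1)a_jb_{ik},\qquad i,j\in I.\tag{13}$$

If $B$ vanishes on $I\times I$, then $\theta_k=\frac12$ for outer $k$. Rescale so that $a_j=1$ on $I$. Then (2g) reads $\sum_ib_{ik}=0$. This is case 2, with $\phi=1+\sum_{i\in I}P_i$.

Otherwise (13) shows that all entries of $B$ on $I\times I$ are non-zero, so $b_{jj}=a_j/2$. Taking $j=i$ gives $\theta_k=1$ for every $k$. Fixing $j$ then gives $b_{ik}=g_ih_k$ with all $h_k\ne0$, and $a_k=2g_kh_k$. With $\langle p,p\rangle=\sum_kh_k(p^k)^2$, condition (2g) reads $\langle g,g\rangle=0$. This is case 3, with $\phi=1+2\langle g,P\rangle$ and $R=\sum_kh_kR_k$.

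Conversely, these data satisfy (2). The stated substitutions equal $p$ on $\Sigma$ and are annihilated by all $X_j,Y_j$, so they equal $\Psi_0$. For instance, in case 3,
$$X_j(p,\phi,R)=a_j(p,\phi,2R),\qquad Y_k(p,\phi,R)=h_k(g,0,\phi).\qquad ∎$$

**Corollary.** *Take a non-resonant third-order system in case 3 for which $g$ has at least three non-zero entries. It has a local master symmetry, but for no constant vector $w$ is the $\mathscr O$-scheme candidate $\frac16[x^2u_1+2xu+w,K]$ a master symmetry.*

*Proof.* By (9), the linear part of the candidate has off-diagonal entries
$$\tfrac13(\lambda_i-\lambda_k)h_k(w_ig_k+g_iw_k)D^2,$$
and $\gamma_i=\lambda_i(2+\frac12(Aw)_i)$. By Section 3, a master symmetry has zero off-diagonal entries. It also has $\gamma_i=\frac32\lambda_i$, because every column of $B$ is non-zero. With three non-zero $g_i$, the first requirement forces $w=0$, which violates the second. ∎

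For $N=2$ and the data of Example 2, the same equations give $w=(-\frac14,\frac14)$, the shift used in [6].

## 5. Two-component systems

We now write the components as $u,v$.

**Example 2.** In case 3, take $\Lambda=\operatorname{diag}(1,\lambda)$, $h=(1,-1)$ and $g=(1,1)$. Then
$$\psi_1=\begin{pmatrix}u_1+(u-v)(3u+v)\\ v_1+(u-v)(u+3v)\end{pmatrix},\qquad \psi_{n+1}=(D+2u-2v)\psi_n\quad(n\ge1).$$
With $\Delta=(u-v)^2(u+3v)(3u+v)$, formula (6) expands to
$$\begin{aligned}
u_t={}&u_3+6uu_2+9u_1^2-6(vu_1)_x+(\lambda+2)\big(4(u^2+v^2)u_1-v_1^2\big)+8(\lambda-4)uvu_1\\
&+(\lambda-1)\big(2(u+v)v_2+(6u^2-12uv-10v^2)v_1+\Delta\big),\\
v_t={}&\lambda\big(v_3-6vv_2-9v_1^2+6(uv_1)_x\big)+(2\lambda+1)\big(4(u^2+v^2)v_1+u_1^2\big)-8(4\lambda-1)uvv_1\\
&+(\lambda-1)\big(2(u+v)u_2+(10u^2+12uv-6v^2)u_1+\Delta\big).
\end{aligned}$$
This is $(M_1)$, in the form of [6, Example 5]. By Theorem 1, for every $\lambda$ it is linearised to $p_t=p_3$, $q_t=\lambda q_3$ by
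$$u=\frac p\phi-\frac R{\phi^2},\qquad v=\frac q\phi-\frac R{\phi^2},\qquad \phi_x=2(p-q),\quad R_x=p^2-q^2 .$$
Case 1 with $N=2$ gives $(M_2)$, whose linearisation is known [3].

The next three systems are (12)–(14) of [10], with the parameter scaled to $1$. Their leading matrix is a Jordan block, so we treat them directly.

**Example 3.** Consider
$$\begin{aligned}
u_t&=B_3[u]+2(v_2+3uv_1+2vu_1+2u^2v)_x,\\
v_t&=v_3+3uv_2+6u_1v_1+3u^2v_1-4vv_2+v_1^2-8v^2u_1-8uvv_1-4u^2v^2 .
\end{aligned}$$
Let $\phi_t=\phi_3+2\chi_3$ and $\chi_t=\chi_3$. Define $R$ by $R_x=\phi\chi_2$ and $R_t=\phi\chi_4-\phi_1\chi_3+\phi_2\chi_2+\chi_2^2$. Put
$$u=\phi_1/\phi,\qquad v=R/\phi^2 .$$
With $h=\chi_2/\phi=v_1+2uv$, we find
$$\frac{\phi_t}\phi=u_2+3uu_1+u^3+2(h_1+uh),\qquad \frac{R_t}{\phi^2}=h_2+uh_1+(2u_1+u^2)h+h^2 .$$
The system follows from $u_t=D(\phi_t/\phi)$ and $v_t=R_t/\phi^2-2v\phi_t/\phi$.

**Example 4.** Consider
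$$u_t=B_3[u]+(v_2+2uv_1+vu_1+u^2v)_x,\qquad v_t=v_3+6u_1v_1-vv_2+v_1^2-v^2u_1 .$$
Let $\phi,\chi$ solve $p_t=p_3$. The Wronskians $W^{(n)}=\phi_n\chi_{n+1}-\phi_{n+1}\chi_n$ satisfy $W^{(n)}_t=D^3W^{(n)}-3DW^{(n+1)}$. Define $R$ by $R_x=W^{(1)}$ and $R_t=R_3-3W^{(2)}$. Put
$$u=DW^{(0)}/W^{(0)},\qquad v=-3R/W^{(0)} .$$
Both $\phi$ and $\chi$ solve $p_2=up_1-hp$, where $h=-\frac13(v_1+uv)$. Hence $W^{(2)}/W^{(0)}=h^2+uh_1-u_1h$, and
$$\omega:=W^{(0)}_t/W^{(0)}=(D+u)^2(u+v).$$
The system follows from $u_t=D\omega$ and $v_t=(D+u)^3v+9(h^2+uh_1-u_1h)-v\omega$.

**Example 5.** Consider
$$\begin{aligned}
u_t&=B_3[u]+3(v_2-vu_1)_x+12vv_2+9v_1^2-3v^2u_1+12v^2v_1,\\
v_t&=(v_2-3uv_1+3u^2v+9vv_1-6uv^2+7v^3)_x .
\end{aligned}$$
Let the column $p$ consist of two solutions of $p_t=p_3$. Define a symmetric matrix $\Gamma$ by $\Gamma_x=pp^T$ and $\Gamma_t=pp_2^T+p_2p^T-p_1p_1^T$. Generically we can write
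$$\Gamma=\Phi\begin{pmatrix}0&1\\1&0\end{pmatrix}\Phi^T,\qquad \Phi^{-1}p=\begin{pmatrix}2v\\1\end{pmatrix}.$$
This defines $v$. The equation for $\Gamma_x$ then defines $u$ through
$$\Omega=\Phi^{-1}\Phi_x=\begin{pmatrix}2v-u&2v^2\\ \frac12&u\end{pmatrix}.$$

Put $\psi_n=(D+\Omega)^n(2v,1)^T$ and $M=\psi_0\psi_2^T+\psi_2\psi_0^T-\psi_1\psi_1^T$. For $\Theta=\Phi^{-1}\Phi_t$, the equations for $\Gamma_t$ and $p_t$ give
$$\Theta_{12}=\tfrac12M_{11},\qquad\Theta_{21}=\tfrac12M_{22},\qquad\operatorname{tr}\Theta=M_{12},\qquad\Theta_{22}=(0,1)\psi_3-vM_{22}.$$
The identity $\Omega_t=D\Theta+\Omega\Theta-\Theta\Omega$ yields $v_t=\frac12DM_{12}$ and $u_t=D\Theta_{22}+\frac14M_{11}-v^2M_{22}$. These are the stated equations, because
$$\begin{aligned}
\tfrac12M_{12}&=v_2-3uv_1+3u^2v+9vv_1-6uv^2+7v^3,\\
\Theta_{22}&=u_2+3uu_1+u^3+3v_2+10vv_1-3vu_1+uv^2+2v^3,\\
\tfrac14M_{11}-v^2M_{22}&=2vv_2-v_1^2+6v^2v_1-4v^2u_1-2uvv_1 .
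\end{aligned}$$

**Example 6.** Distinct non-zero eigenvalues do not suffice in Theorem 2. The system
$$u_t=\tfrac14u_3+v^2,\qquad v_t=v_3$$
has weights $(1,2)$ and is resonant. For $\tau=xK+(-\frac12u_2,\frac52v_2)$ we get
$$[\tau,K]=\big(\tfrac3{16}u_5+\tfrac54(v^2)_{xx}+5vv_2,\ 3v_5\big).$$
This commutes with $K$ because, with $\sigma=\xi+\eta$,
$$(\xi^3+\eta^3-\tfrac14\sigma^3)(\tfrac52\sigma^2+5\xi^2+5\eta^2)=6(\xi^5+\eta^5-\tfrac1{16}\sigma^5).$$
However, $T^1_{22}=8/\big(3\sigma(\xi-\eta)^2\big)$ has a pole on $\xi=\eta$. No equivalence removes it, and it is absent from (9).

## 6. Conclusions

For a non-resonant system (1), the single identity $[[\tau,K],K]=0$ implies linearisability. The system is then determined, up to equivalence, by the data of Definition 3. It has $N$ commuting flows and $N$ master symmetries in every odd order from three on. All five two-component $(1+1)$-dimensional systems of [6] now have linearising substitutions.

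The classification does not cover resonant or repeated eigenvalues, Jordan blocks, or the $(2+1)$-dimensional system of [6]. Examples 4 and 5 suggest that an extension to Jordan blocks will need matrix groups in place of the diagonal scalings used here.
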